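\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Regular embeddings of hyperbolic groups]{Clifford Algebras, Assouad Snowflakes\\ and Regular Embeddings of Hyperbolic Groups}
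\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the paper \textit{On Borel Anosov subgroups of $\SL(d,\R)$}, S.~Dey raised the problem of finding the geodesic metric spaces that admit a uniformly regular quasi-isometric embedding into $X_d=\SL(d,\R)/\mathrm{SO}(d)$. These embeddings are the coarse counterpart of Borel Anosov representations. For $d\neq5$ and $d\not\equiv0,\pm1 \pmod 8$, he proved that a finitely generated group which embeds is virtually free or virtually a surface group. We solve the problem when $d$ is allowed to vary: a proper geodesic space embeds in some $X_d$ if and only if it is Gromov hyperbolic with bounded growth. In particular, \emph{every} word hyperbolic group and every rank one symmetric space embeds. The least $d$ needed for $\Hyp^{n+1}$ is exponential in $n$. The proof starts from a singular embedding defined by an iteration, and makes it regular by the device that Barbot, Lee and Val\'erio used to deform the Pappus iteration.
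\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This work began as an attempt to understand which restrictions on Borel Anosov groups come from large-scale geometry alone.

Anosov representations were introduced by Labourie \cite{Lab} and extended to word hyperbolic groups by Guichard--Wienhard \cite{GW}. Let $X_d=\SL(d,\R)/\mathrm{SO}(d)$. A quasi-isometric embedding into $X_d$ is \emph{uniformly regular} if every logarithmic gap between consecutive singular values grows linearly with the distance (see Definition \ref{def:regular}). By Kapovich--Leeb--Porti \cite{KLP} and Bochi--Potrie--Sambarino \cite{BPS}, a representation into $\SL(d,\R)$ is Borel Anosov exactly when its orbit map is such an embedding.

If only the first gap is required, there are many examples: every cubulated hyperbolic group provides one (Douba--Fl\'echelles--Weisman--Zhu \cite{DFWZ}). Requiring all the gaps is much more restrictive. Sambarino asked whether a Borel Anosov group must be virtually free or virtually a surface group. The answer is positive for $d=3,4$ by Canary--Tsouvalas \cite{CT}, for $d\equiv2\pmod 4$ by Tsouvalas \cite{Tso}, and for all $d\neq5$ with $d\not\equiv0,\pm1\pmod8$ by Dey \cite{Dey}.

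Dey's argument does not use equivariance. He therefore posed the problem of understanding \emph{which geodesic metric spaces admit uniformly regular quasi-isometric embeddings into $X_d$} \cite[Section 1]{Dey}. For the values of $d$ above, he proved that $\Hyp^2$ is the only symmetric space of noncompact type that embeds, and that the finitely generated groups which embed are virtually free or surface groups.

For the other values of $d$, Evans--Riestenberg \cite{ER} used spinors to construct spheres of pairwise transverse full flags, of arbitrarily large dimension. This removes a topological obstruction but does not give an embedding, for which transversality must hold uniformly at every scale. As far as we know, no uniformly regular embedding of $\Hyp^3$, or of any space whose boundary has dimension at least $2$, was known for any $d$.

Our method comes from Barbot--Lee--Val\'erio \cite{BLV}. The representations of Schwartz \cite{Sch} are obtained by iterating elementary transformations of boxes in the projective plane. The boxes are nested but their boundaries touch, and the representations are not Anosov. In \cite{BLV}, each elementary transformation is composed with a small shrinking which is inverted by the involution that flips a box. The nesting becomes strict and the representations become Anosov.

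We build an iteration in the full flag variety whose limit is a transverse $n$-sphere, but which does not contract in all directions. We then insert a small shrinking at each step. This gives the following, where $\mu$ is the vector-valued distance on $X_d$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $r\geq12n$ be even and let $d=r\,2^{12n+2}$. Let $H_\eps$ be the diagonal matrices given by \eqref{eq:H}. Then there exist $\eps_0>0$ and a one-parameter family of maps
$$f_\eps:\Hyp^{n+1}\to X_d,\qquad \eps\in[0,\eps_0],$$
such that:
\begin{enumerate}
\item The difference $\mu(f_\eps(z),f_\eps(z'))-\dist(z,z')\,H_\eps$ is bounded independently of $z,z'\in\Hyp^{n+1}$.
\item If $\eps=0$, then $f_\eps$ is a quasi-isometric embedding which is not uniformly regular.
\item If $\eps>0$, then $f_\eps$ is a uniformly regular quasi-isometric embedding.
\end{enumerate}
\end{theorem}

This leads to a complete answer to Dey's problem when the dimension is not prescribed.

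\begin{theorem}\label{thm:main2}
For a proper geodesic metric space $Z$, the following are equivalent:
\begin{enumerate}
\item $Z$ admits a uniformly regular quasi-isometric embedding into $X_d$ for some $d\geq 2$.
\item $Z$ is Gromov hyperbolic and has bounded growth at some scale.
\item There are $d\geq 2$, a traceless diagonal matrix $H$ with strictly decreasing entries, and a map $f:Z\to X_d$ such that $\mu(f(z),f(z'))-\dist(z,z')\,H$ is bounded.
\end{enumerate}
In particular, a finitely generated group embeds in this way if and only if it is word hyperbolic, and a symmetric space of noncompact type does if and only if it has rank one.
\end{theorem}

The large dimension in Theorem \ref{thm:main} cannot be avoided:

\begin{theorem}\label{thm:main3}
For $n\geq2$, let $d(n)$ be the least $d$ such that $\Hyp^{n+1}$ admits a uniformly regular quasi-isometric embedding into $X_d$. Then:
$$2^{(n+1)/2}-1\;\leq\; d(n)\;\leq\;48\,n\,2^{12n}.$$
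\end{theorem}

Our embeddings are not equivariant, so they are not orbit maps of representations. They show that, apart from hyperbolicity, no obstruction to the existence of Borel Anosov representations in large dimension can be deduced from the quasi-isometric properties of the orbit map alone.

Besides \cite{BLV}, we borrow several ideas. Clifford algebras were used to avoid eigenvalue crossings by Friedland--Robbin--Sylvester \cite{FRS}, and to produce transverse flags in \cite{ER}. The lacunary series of Section \ref{sec:assouad} is a version of the embedding of Assouad \cite{Ass}. The flexibility of maps of low H\"older exponent into nilpotent groups, which underlies Section \ref{sec:new}, is familiar from Lyons--Victoir \cite{LV} and Wenger--Young \cite{WY}. The reduction of Theorem \ref{thm:main2} to hyperbolic space is the embedding theorem of Bonk--Schramm \cite{BS}. The lower bound in Theorem \ref{thm:main3} follows the $K$-theoretic argument of \cite{FRS}.

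Here is a guide to the sections. Section \ref{sec:review} fixes notation and states two results that we quote. In Section \ref{sec:clifford}, we construct a vector group of transverse unipotent matrices. In Section \ref{sec:assouad}, we compose it with a snowflake. In Section \ref{sec:new}, we view the result as an iteration and modify that iteration. Section \ref{sec:family} proves Theorem \ref{thm:main}, Section \ref{sec:groups} proves Theorem \ref{thm:main2} and Section \ref{sec:dimension} proves Theorem \ref{thm:main3}. The Appendix contains a general position lemma.

\section{A short review on regular embeddings}\label{sec:review}

\subsection{The vector-valued distance}
For $g\in\SL(d,\R)$, let $\mu_1(g)\geq\dots\geq\mu_d(g)$ be the logarithms of the singular values of $g$, and put $\mu(g)=\diag(\mu_1(g),\dots,\mu_d(g))$. We use two standard facts. First:
\begin{equation}\label{eq:wedge}
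\mu_1(g)+\dots+\mu_m(g)=\log\|{\wedge^m}g\|_{\mathrm{op}}.
\end{equation}
Second, and as a consequence, $\mu(bg)-\mu(g)$ and $\mu(gb)-\mu(g)$ are bounded independently of $g$ when $b$ stays in a compact subset of $\SL(d,\R)$.

Let $o\in X_d$ be the base point. The vector-valued distance is $\mu(go,g'o)=\mu(g^{-1}g')$. Its Euclidean norm is the Riemannian distance.

\begin{definition}\label{def:regular}
A map $f$ from a metric space $Z$ to $X_d$ is a \emph{uniformly regular quasi-isometric embedding} if there is $L\geq1$ such that, for all $z,z'\in Z$ and $1\leq m<d$:
$$L^{-1}\dist(z,z')-L\;\leq\;(\mu_m-\mu_{m+1})(f(z),f(z'))\;\leq\;L\dist(z,z')+L.$$
\end{definition}

Since $\mu$ is traceless, its norm is comparable to the sum of these gaps. So such a map is indeed a quasi-isometric embedding.

\subsection{Transverse matrices}
Two full flags $F,F'$ of $\R^d$ are \emph{transverse} if $F^m\oplus F'^{\,d-m}=\R^d$ for all $m$. Let $p_m(g)$ be the determinant of the upper right $m\times m$ corner of a matrix $g$.

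\begin{definition}
An upper triangular unipotent matrix $u$ is \emph{transverse} if $p_m(u)\neq0$ for $1\leq m<d$.
\end{definition}

This is an open condition. It says that $uF_-$ and $F_-$ are transverse, where $F_-^m$ is spanned by the last $m$ basis vectors. Jacobi's formula for complementary minors gives:
\begin{equation}\label{eq:jacobi}
p_m(u)=\pm\,p_{d-m}(u^{-1}).
\end{equation}

\subsection{Two theorems on hyperbolic spaces}
A metric space has \emph{bounded growth at some scale} if there are $R>\rho>0$ and $N$ such that every open ball of radius $R$ is covered by $N$ open balls of radius $\rho$. Locally finite Cayley graphs and symmetric spaces have this property.

\begin{theorem}[Kapovich--Leeb--Porti {\cite[Theorem 1.2]{KLP}}]\label{thm:KLP}
Suppose that a proper geodesic space $Z$ admits a uniformly regular quasi-isometric embedding into $X_d$. Then $Z$ is Gromov hyperbolic, and there is a continuous map from $\partial Z$ to the full flag variety of $\R^d$ sending distinct points to transverse flags.
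\end{theorem}

\begin{theorem}[Bonk--Schramm {\cite[Theorem 1.1]{BS}}]\label{thm:BS}
Let $Z$ be a Gromov hyperbolic geodesic space with bounded growth at some scale. Then there are $n\geq 1$, $\lambda>0$ and $\psi:Z\to\Hyp^{n+1}$ such that $\dist(\psi(z),\psi(z'))-\lambda\dist(z,z')$ is bounded.
\end{theorem}

Theorem \ref{thm:main} uses neither of these.

\section{Transverse matrices via Clifford algebras}\label{sec:clifford}

Fix $D\geq1$ and an even integer $r\geq D$. Put $q=r\,2^D$ and $d=4q$. We construct a homomorphism $\R^D\to\SL(d,\R)$ which sends every nonzero vector to a transverse matrix.

\subsection{Left and right multiplications}
Let $\Cl$ be the real algebra generated by the standard basis $e_1,\dots,e_D$ of $\R^D$, with relations $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. Declare the $2^D$ ordered products of distinct generators to be orthonormal. Set:
$$U=\Cl\otimes\R^r,\qquad U_0=1\otimes\R^r,\qquad U_1=U_0^\perp.$$
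We identify $U$ with $\R^q$ by an orthonormal basis. For $v\in\R^D$, let $\alpha(v)$ and $\beta(v)$ be the left and right multiplications by $v$ on $\Cl$, tensored with the identity of $\R^r$.

Multiplication by $e_i$ on either side is an involution which permutes the basis of $\Cl$ up to sign, so it is symmetric. Hence $\alpha(v)$ and $\beta(v)$ are symmetric and linear in $v$. By associativity and the relation $v^2=|v|^2$:
\begin{equation}\label{eq:clifford}
\alpha(v)\beta(w)=\beta(w)\alpha(v),\qquad \alpha(v)^2=\beta(v)^2=|v|^2.
\end{equation}
Write $Q(v)=\alpha(v)\beta(v)$.

\begin{lemma}\label{lem:minors}
There are $X,Y\in\GL(q,\R)$ such that, for every $v\neq0$, all leading principal minors of $XQ(v)Y$ are nonzero.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $|v|=1$. Then $Q(v)$ is a symmetric involution. It is the identity on $U_0$ because $v\cdot1\cdot v=1$, and so it preserves $U_1=1^\perp\otimes\R^r$.

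Since $r$ is even, there is an invertible antisymmetric matrix $J_0$ of size $r$. Let $J$ be the identity on $U_0$ and $\mathrm{id}\otimes J_0$ on $U_1$. As $Q(v)$ acts on the first tensor factor only, it commutes with $J$. Thus $B(v)=JQ(v)$ is invertible, equal to the identity on $U_0$, and antisymmetric on $U_1$. It follows that:
$$\langle B(v)y,y\rangle=0\quad\Longleftrightarrow\quad y\in U_1.$$
The unit sphere of $\R^D$ has dimension $D-1<r$, and $r$ is the codimension of $U_1$. By Lemma A of the Appendix, there is an invertible $Y$ such that all leading principal minors of ${}^tYB(v)Y$ are nonzero for all unit $v$. Take $X={}^tYJ$.
\end{proof}

\subsection{A vector group of transverse matrices}
We write $d\times d$ matrices as $4\times4$ arrays of $q\times q$ blocks. Let $\nn_1$ be the space of matrices supported on the blocks $(1,2)$, $(1,3)$, $(2,4)$, $(3,4)$. Let $\nn_2$ be the space of matrices supported on the block $(1,4)$. Then:
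\begin{equation}\label{eq:twostep}
\nn_1\nn_1\subset\nn_2,\qquad \nn_1\nn_2=\nn_2\nn_1=\nn_2\nn_2=0.
\end{equation}

\begin{proposition}\label{pro:model}
There are a linear map $N:\R^D\to\nn_1$ and a homogeneous quadratic map $C:\R^D\to\nn_2$ such that $u(v)=1+N(v)+C(v)$ satisfies:
\begin{enumerate}
\item $u(v)u(w)=u(v+w)$ for all $v,w$.
\item $u(v)$ is transverse for all $v\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X,Y$ be given by Lemma \ref{lem:minors}. Let $Y'$ be $Y$ with the order of its columns reversed, and let $T=\diag(X,X,Y'^{-1},Y'^{-1})$. Define:
$$
u(v)=T\begin{pmatrix}
1&\alpha(v)&\beta(v)&Q(v)\\
0&1&0&\beta(v)\\
0&0&1&\alpha(v)\\
0&0&0&1
\end{pmatrix}T^{-1}.
$$
Since $T$ is block diagonal, $u(v)$ has the required form. Item (1) reduces to
$$Q(v+w)=Q(v)+Q(w)+\alpha(v)\beta(w)+\beta(v)\alpha(w),$$
which follows from \eqref{eq:clifford}.

Let $v\neq0$, and drop it from the notation $\alpha,\beta,Q$. The upper right $2q\times2q$ corner of $u(v)$ is:
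$$\begin{pmatrix}X\beta Y'&XQY'\\0&X\beta Y'\end{pmatrix}.$$
For $1\leq m\leq q$, we have $p_m(u(v))=p_m(XQY')$. Up to sign, this is a leading principal minor of $XQY$, so it is nonzero.

The Schur complement of the invertible block $XQY'$ in this corner is:
$$-X\beta Y'\,(XQY')^{-1}\,X\beta Y'=-X\beta\alpha^{-1}Y'=-|v|^{-2}XQY'.$$
Therefore, for $1\leq m\leq q$:
$$p_{q+m}(u(v))=\pm\,|v|^{-2m}\det(XQY')\,p_m(XQY')\neq0.$$

Finally, if $2q<m<d$, then $p_m(u(v))=\pm p_{d-m}(u(-v))$ by \eqref{eq:jacobi}. This is nonzero by the previous cases.
\end{proof}

\section{Assouad snowflakes}\label{sec:assouad}

For the rest of the construction, we fix $n\geq1$ and take $D=12n$, so that $d=r\,2^{12n+2}$. The letter $c$ denotes positive constants which depend only on $n$ and on the map $u$.

\subsection{A lacunary series}
Identify $\R^D$ with $\mathbb{C}^n\otimes_{\R}\R^6$, and let $(b_j)_{j\in\Z/6\Z}$ be an orthonormal basis of $\R^6$. For $j\in\Z$ and $x=(x_1,\dots,x_n)\in\R^n$, define:
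$$\varphi_j(x)=\big(\exp(\sqrt{-1}\,2^jx_l)-1\big)_{1\leq l\leq n}\otimes b_{j \bmod 6}.$$
Then $\varphi_j(0)=0$ and:
\begin{equation}\label{eq:lip}
|\varphi_j(x)|\leq c,\qquad |\varphi_j(x)-\varphi_j(x')|\leq c\min(1,2^j|x-x'|_\infty).
\end{equation}
So the series $\varphi(x)=\sum_{j\in\Z}2^{-j/3}\varphi_j(x)$ converges absolutely.

\begin{definition}
The \emph{scale} of a pair of distinct points $x,x'\in\R^n$ is the integer $k$ such that $1\leq2^k|x-x'|_\infty<2$.
\end{definition}

\begin{lemma}\label{lem:snow}
If $x,x'$ have scale $k$, then $\frac1{10}\leq2^{k/3}|\varphi(x')-\varphi(x)|\leq c$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, the middle term is at most $c\sum_{j}2^{-j/3}\min(1,2^j)$, which is finite.

For the lower bound, choose $l$ with $|x_l-x'_l|=|x-x'|_\infty$. The $l$-th complex coordinate of $2^{k/3}(\varphi(x')-\varphi(x))$ along $b_{k\bmod 6}$ is:
$$\sum_{m\in\Z}4^{-m}\big(\exp(\sqrt{-1}\,2^{k+6m}x'_l)-\exp(\sqrt{-1}\,2^{k+6m}x_l)\big).$$
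The term $m=0$ has modulus at least $2\sin(1/2)>0.95$. The terms $m\geq1$ contribute at most $2\sum_{m\geq1}4^{-m}=2/3$. The terms $m\leq-1$ contribute at most $2\sum_{m\geq1}16^{-m}=2/15$. Since $0.95-2/3-2/15>1/10$, we are done.
\end{proof}

\subsection{The snowflake in the flag variety is not regular}\label{sub:singular}
Let $H_0=\frac13\diag(1_q,0_q,0_q,-1_q)$. Conjugation by $2^{-tH_0}$ multiplies $\nn_1$ by $2^{-t/3}$ and $\nn_2$ by $2^{-2t/3}$. Hence:
\begin{equation}\label{eq:dilation}
2^{-tH_0}\,u(v)\,2^{tH_0}=u(2^{-t/3}v).
\end{equation}
Put $\xi_0(x)=u(\varphi(x))$. If $x,x'$ have scale $k$, then:
\begin{equation}\label{eq:K0}
2^{kH_0}\,\xi_0(x)^{-1}\xi_0(x')\,2^{-kH_0}=u\big(2^{k/3}(\varphi(x')-\varphi(x))\big).
\end{equation}
By Lemma \ref{lem:snow} and Proposition \ref{pro:model}, these matrices lie in a fixed compact set $\KK_0$ of transverse matrices.

So the flags $\xi_0(x)F_-$ are pairwise transverse, uniformly at all scales. However, the dilation used to pass from one scale to the next has only three distinct eigenvalues. The resulting embedding of $\Hyp^{n+1}$ will have only two growing gaps.

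\section{A new family of iterations}\label{sec:new}

\subsection{New elementary transformations}
By \eqref{eq:dilation}, the matrix $\xi_0(x)$ is the outcome of an iteration, with one elementary transformation for each scale:
$$\tau_j(x)=u(\varphi_j(x))\,2^{-H_0},\qquad
\xi_0(x)=\lim_{M\to\infty}2^{MH_0}\,\tau_{-M}(x)\cdots\tau_M(x)\,2^{(M+1)H_0}.$$
Following \cite[Section 7]{BLV}, we compose each of them with a small shrinking. For $0\leq\eps\leq\frac1{12}$, set:
\begin{equation}\label{eq:H}
H'=\diag\Big(\frac{d+1-2i}{2(d-1)}\Big)_{1\leq i\leq d},\qquad H_\eps=H_0+\eps H',
\end{equation}
and:
$$\Sigma_\eps=2^{-\eps H'},\qquad \tau_j^\eps(x)=\tau_j(x)\,\Sigma_\eps.$$
The entries $h_1,\dots,h_d$ of $H_\eps$ are nonincreasing, and strictly decreasing if $\eps>0$. They satisfy:
\begin{equation}\label{eq:flip}
h_{d+1-i}=-h_i.
\end{equation}

\begin{remark}
Consider the box of flags $wF_-$, where $w$ is upper triangular unipotent with entries of modulus at most $1$. The matrix $2^{-H_0}$ maps this box into itself, but the two boundaries touch. For $\eps>0$, the matrix $2^{-H_0}\Sigma_\eps$ maps it into its interior. Moreover, \eqref{eq:flip} reflects the fact that reversing the order of the basis conjugates $\Sigma_\eps$ to its inverse. These are the two features of the shrinking in \cite{BLV}.

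There is one difference. In \cite{BLV} the shrinking opens gaps in the limit curve. Here the limit set has to remain a sphere, so we need a stability estimate (Proposition \ref{pro:stable}) in place of the Hilbert metric argument.
\end{remark}

\subsection{New limit maps}
We fix $\eps$ and write:
$$a_t=2^{-tH_\eps},\qquad \delta^t(g)=a_t\,g\,a_{-t}.$$
The map $\delta^t$ is an automorphism of the matrix algebra. It multiplies the $(i,l)$ entry by $2^{-t(h_i-h_l)}$. The exponent $h_i-h_l$ lies in $[\frac13,\frac5{12}]$ on $\nn_1$, and in $[\frac23,\frac34]$ on $\nn_2$.

Let $\|\cdot\|$ be the sum of the moduli of the entries, which is a submultiplicative norm, and put:
$$\theta(j)=\max(2^{-j/3},2^{-5j/12}).$$
For all $j\in\Z$ and all $\eps\in[0,\frac1{12}]$:
\begin{equation}\label{eq:theta}
\|\delta^j(A)\|\leq\theta(j)\|A\|\ \ (A\in\nn_1),\qquad
\|\delta^j(A)\|\leq\theta(j)^2\|A\|\ \ (A\in\nn_2).
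\end{equation}
We have $\theta(j+1)\leq2^{-1/3}\theta(j)$ and $2\cdot\frac5{12}<1$. Therefore:
\begin{equation}\label{eq:sum}
\sum_{j\geq i}\theta(j)\leq c\,\theta(i),\qquad
\sum_{j\in\Z}\big(\theta(j)+\theta(j)^2\big)\min(1,2^j)<\infty.
\end{equation}
The second bound is the reason for choosing a snowflake exponent smaller than $1/2$.

Put $N_j(x)=\delta^j(N(\varphi_j(x)))$ and $C_j(x)=\delta^j(C(\varphi_j(x)))$.

\begin{lemma}\label{lem:limit}
The limit $\xi_\eps(x)=\lim_{M\to\infty}a_{-M}\,\tau^\eps_{-M}(x)\cdots\tau^\eps_M(x)\,a_{-M-1}$ exists. It is given by the absolutely convergent series:
\begin{equation}\label{eq:xi}
\xi_\eps(x)=1+\sum_jN_j(x)+\sum_jC_j(x)+\sum_{i<j}N_i(x)N_j(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_j^\eps(x)=u(\varphi_j(x))a_1$, the expression under the limit is the product of the matrices $\delta^j(u(\varphi_j(x)))=1+N_j(x)+C_j(x)$ for $|j|\leq M$, with $j$ increasing from left to right. By \eqref{eq:twostep}, this product is the partial sum of \eqref{eq:xi} over indices in $[-M,M]$.

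For fixed $x$, \eqref{eq:lip} with $x'=0$ gives $|\varphi_j(x)|=O(\min(1,2^j))$. So $\sum\|N_j(x)\|$ and $\sum\|C_j(x)\|$ are finite by \eqref{eq:theta} and \eqref{eq:sum}.
\end{proof}

For $\eps=0$ this is the map $\xi_0$ of Section \ref{sub:singular}. In the next lemma we fix $x,x'$ and write $N_j=N_j(x)$, $N_j'=N_j(x')$, $\Delta N_j=N_j'-N_j$, and likewise for $C_j$.

\begin{lemma}\label{lem:increment}
We have:
$$\xi_\eps(x)^{-1}\xi_\eps(x')=1+\sum_j(\Delta N_j+\Delta C_j)+\sum_{i<j}(\Delta N_i)N_j'-\sum_{i\leq j}N_j(\Delta N_i).$$
\end{lemma}

\begin{proof}
For $A,A'\in\nn_1$ and $E,E'\in\nn_2$, \eqref{eq:twostep} gives:
$$(1+A+E)^{-1}(1+A'+E')=1+(A'-A)+(E'-E)-A(A'-A).$$
Apply this to \eqref{eq:xi}. We get:
\begin{align*}
E'-E&=\sum_j\Delta C_j+\sum_{i<j}\big((\Delta N_i)N'_j+N_i(\Delta N_j)\big),\\
A(A'-A)&=\sum_{i<j}N_i(\Delta N_j)+\sum_{i\leq j}N_j(\Delta N_i).
\end{align*}
All the series converge absolutely. Subtracting gives the formula.
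\end{proof}

The point of this formula is that, in each product, the increment $\Delta$ falls on the factor with the smaller index.

\section{A family of regular embeddings}\label{sec:family}

We now prove Theorem \ref{thm:main}. We first show that uniform transversality survives the shrinking, and then compute the vector-valued distance.

\subsection{The transversality of the new limit maps}
For $x\neq x'$ of scale $k$, define the rescaled increment:
$$w_\eps(x,x')=\delta^{-k}\big(\xi_\eps(x)^{-1}\xi_\eps(x')\big).$$
It is an upper triangular unipotent matrix.

\begin{proposition}\label{pro:stable}
There are $\eps_0\in\,]0,\frac1{12}]$ and a compact set $\KK$ of transverse matrices such that $w_\eps(x,x')\in\KK$ for all $\eps\in[0,\eps_0]$ and all $x\neq x'$.
\end{proposition}

\begin{proof}
Apply $\delta^{-k}$ to the formula of Lemma \ref{lem:increment}, and shift all the indices by $k$. We have:
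$$\delta^{-k}(N_{k+j})=\delta^j\big(N(\varphi_{k+j}(x))\big),$$
and similarly for the other factors.

By \eqref{eq:lip} and the definition of the scale, $|\varphi_{k+j}(x)-\varphi_{k+j}(x')|\leq c\min(1,2^j)$. The maps $N$ and $C$ are Lipschitz on bounded sets. So \eqref{eq:theta} gives:
\begin{align*}
\|\delta^{-k}(N_{k+j})\|+\|\delta^{-k}(N'_{k+j})\|&\leq c\,\theta(j),\\
\|\delta^{-k}(\Delta N_{k+j})\|&\leq c\,\theta(j)\min(1,2^j),\\
\|\delta^{-k}(\Delta C_{k+j})\|&\leq c\,\theta(j)^2\min(1,2^j).
\end{align*}
The constants do not depend on $\eps$, $x$ or $x'$. Thus the single series is dominated term by term by the convergent series in \eqref{eq:sum}. Each double series is dominated term by term by:
$$c\sum_{i\leq j}\theta(i)\min(1,2^i)\,\theta(j)\;\leq\;c\sum_i\theta(i)^2\min(1,2^i)<\infty.$$

After the shift, each individual term has the form $\delta^j(A)$ or $\delta^i(A)\delta^j(A')$. Here $A$ and $A'$ do not depend on $\eps$ and are bounded independently of $x,x'$. For fixed $j$, the linear map $\delta^j$ depends continuously on $\eps$. Hence each term converges as $\eps\to0$, uniformly in $(x,x')$. By the domination above:
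$$\sup_{x\neq x'}\|w_\eps(x,x')-w_0(x,x')\|\longrightarrow0\qquad\text{as }\eps\to0.$$

By \eqref{eq:K0}, the matrices $w_0(x,x')$ lie in $\KK_0$. Transversality is an open condition, so $\KK_0$ has a compact neighborhood $\KK$, in the group of upper triangular unipotent matrices, which consists of transverse matrices. For $\eps$ small enough, all the $w_\eps(x,x')$ lie in $\KK$.
\end{proof}

\subsection{The regularity of the new embeddings}
We use the upper half-space model, and write the points of $\Hyp^{n+1}$ as $(x,2^{-t})$ with $x\in\R^n$ and $t\in\R$. For $\eps\in[0,\eps_0]$, define:
$$f_\eps(x,2^{-t})=\xi_\eps(x)\,a_t\,o.$$

Let $z=(x,2^{-t})$ and $z'=(x',2^{-t'})$. Let $k$ be the scale of $x,x'$, with $k=+\infty$ if $x=x'$. In what follows, $O(1)$ is a quantity bounded independently of $z,z'$. The formula
$$\cosh^2\Big(\frac{\dist(z,z')}2\Big)=\frac{|x-x'|^2+(2^{-t}+2^{-t'})^2}{4\cdot2^{-t-t'}}$$
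shows that:
\begin{equation}\label{eq:dist}
\dist(z,z')=\big(t+t'-2\min(k,t,t')\big)\log2+O(1).
\end{equation}

\begin{proposition}\label{pro:mu}
We have $\mu(f_\eps(z),f_\eps(z'))=\dist(z,z')\,H_\eps+O(1)$.
\end{proposition}

\begin{proof}
We must estimate $\mu(g)$ for $g=a_{-t}\,\xi_\eps(x)^{-1}\xi_\eps(x')\,a_{t'}$. By \eqref{eq:flip}, for every real $s$:
$$\mu(a_s)=|s|\log2\cdot H_\eps.$$
If $x=x'$, then $g=a_{t'-t}$ and the result follows from \eqref{eq:dist}. Otherwise:
$$g=a_{k-t}\,w\,a_{t'-k},\qquad w=w_\eps(x,x')\in\KK.$$

Suppose first that $\min(t,t')\leq k$. For $s\geq0$, the map $\delta^s$ does not increase the entries of an upper triangular matrix. So the unipotent matrices $\delta^s(w)$ stay in a compact subset of $\SL(d,\R)$. We have $g=\delta^{k-t}(w)\,a_{t'-t}$, which we use if $t\leq k$, and $g=a_{t'-t}\,\delta^{k-t'}(w)$, which we use if $t'\leq k$. In both cases:
$$\mu(g)=|t-t'|\log2\cdot H_\eps+O(1).$$
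This is the claim, by \eqref{eq:dist}.

Suppose now that $t>k$ and $t'>k$. Fix $1\leq m<d$ and put $\omega_m=h_1+\dots+h_m$. For a subset $I\subset\{1,\dots,d\}$ with $m$ elements, put $h_I=\sum_{i\in I}h_i$. By \eqref{eq:flip}, we have $|h_I|\leq\omega_m$. The $(I,J)$ entry of $\wedge^mg$ is:
$$2^{(t-k)h_I}\;w_{IJ}\;2^{-(t'-k)h_J},$$
where $w_{IJ}$ is the corresponding minor of $w$. Its modulus is at most $c\,2^{(t+t'-2k)\omega_m}$.

For $I=\{1,\dots,m\}$ and $J=\{d-m+1,\dots,d\}$, this entry equals $p_m(w)\,2^{(t+t'-2k)\omega_m}$. By Proposition \ref{pro:stable}, $|p_m(w)|$ is bounded away from zero. Hence \eqref{eq:wedge} gives:
$$\mu_1(g)+\dots+\mu_m(g)=(t+t'-2k)\log2\cdot\omega_m+O(1).$$
This holds for every $m$, and we conclude again by \eqref{eq:dist}.
\end{proof}

Proposition \ref{pro:mu} is item (1) of Theorem \ref{thm:main}. Since $H_\eps\neq0$, each $f_\eps$ is a quasi-isometric embedding. The first two entries of $H_0$ are equal, so the first gap of $f_0$ is bounded. This proves item (2). If $\eps>0$, then $h_m-h_{m+1}\geq\eps/(d-1)$ for all $m$, which proves item (3). \qed

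\section{Extension to hyperbolic groups}\label{sec:groups}

We turn to Theorem \ref{thm:main2}. The implication $(3)\Rightarrow(1)$ is immediate from Definition \ref{def:regular}.

Assume (2). Let $n$, $\lambda$ and $\psi$ be given by Theorem \ref{thm:BS}, and let $f_\eps$ be given by Theorem \ref{thm:main} for some $\eps>0$. Then $f=f_\eps\circ\psi$ satisfies (3) with $H=\lambda H_\eps$.

Assume (1), and let $f$ be the embedding. The space $Z$ is Gromov hyperbolic by Theorem \ref{thm:KLP}. Choose $\rho>0$ such that $\dist(f(z),f(z'))\leq2$ implies $\dist(z,z')<\rho$. The image of a ball of radius $2\rho$ lies in a ball of $X_d$ of fixed radius. Since $X_d$ is homogeneous, this ball is covered by a fixed number of unit balls. The preimage of each unit ball is contained in an open ball of radius $\rho$. So $Z$ has bounded growth at some scale, and (2) holds.

The last assertion follows by applying the equivalence to Cayley graphs and to symmetric spaces. A symmetric space of noncompact type is Gromov hyperbolic exactly when it has rank one. \qed

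\begin{remark}
The theorem applies to fundamental groups of closed hyperbolic manifolds of every dimension, to hyperbolic groups with property (T), and to hyperbolic groups with no faithful linear representation. So the existence of a uniformly regular embedding puts no restriction on the cohomological dimension or on the boundary of a hyperbolic group.
\end{remark}

\section{The size of the dimension}\label{sec:dimension}

The upper bound in Theorem \ref{thm:main3} is Theorem \ref{thm:main} with $r=12n$.

For the lower bound, let $\nu(n)$ be the number of integers $1\leq s\leq n$ with $s\equiv0,1,2,4\pmod8$. Let $\mathcal{L}$ be the tautological line bundle on $\R\mathrm{P}^n$. By Adams \cite[Theorem 7.4]{Ad}, the class $[\mathcal{L}]-1$ has order $2^{\nu(n)}$ in $\widetilde{KO}(\R\mathrm{P}^n)$. The next proposition is the argument of \cite{FRS}, with flags in place of eigenvectors; see \cite{Dey,ER} for closely related obstructions.

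\begin{proposition}\label{pro:adams}
Let $n\geq2$ and $d\geq 2$. Let $F$ be a continuous map from $S^n$ to the full flag variety of $\R^d$ such that $F(x)$ and $F(-x)$ are always transverse. Then $2^{\nu(n)}$ divides $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\end{proposition}

\begin{proof}
The lines $E_m(x)=F^m(x)\cap F^{d+1-m}(-x)$ are continuous in $x$. They form a direct sum decomposition of $\R^d$, and $E_m(-x)=E_{d+1-m}(x)$. Since $S^n$ is simply connected, each $E_m$ has a continuous unit section $y_m$.

For $m\leq\lfloor d/2\rfloor$, the vectors $y_m(x)+y_m(-x)$ and $y_m(x)-y_m(-x)$ span $E_m(x)\oplus E_{d+1-m}(x)$. The first is even in $x$ and the second is odd. If $d$ is odd, the middle section $y_{(d+1)/2}$ is either even or odd, because $S^n$ is connected.

We obtain a frame of $\R^d$ made of $j$ odd and $d-j$ even vector fields, with $j\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$. So the trivial bundle of rank $d$ on $\R\mathrm{P}^n$ is the sum of $j$ copies of $\mathcal{L}$ and $d-j$ trivial line bundles. Hence $j([\mathcal{L}]-1)=0$.
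\end{proof}

Suppose that $\Hyp^{n+1}$ admits a uniformly regular quasi-isometric embedding into $X_d$. By Theorem \ref{thm:KLP}, Proposition \ref{pro:adams} applies. Since $\nu(n)\geq(n-1)/2$, we get:
$$d\geq2\lceil d/2\rceil-1\geq2^{\nu(n)+1}-1\geq2^{(n+1)/2}-1.$$
This proves Theorem \ref{thm:main3}. \qed

\begin{remark}
For $n=2$, Proposition \ref{pro:adams} gives back Dey's condition $d\equiv0,\pm1\pmod8$. We do not know whether the divisibility condition is sufficient for a given $d$. For instance, we do not know whether $\Hyp^3$ embeds in $X_7$.
\end{remark}

\section*{Appendix}

A matrix with positive definite symmetric part has nonzero leading principal minors in every basis. The lemma below shows that, for a family of invertible matrices and a generic basis, it is enough for the quadratic form to vanish only on a subspace of large codimension.

\begin{lemmaA}
Let $U_1$ be a nonzero subspace of $\R^q$ of codimension $r$, and let $M$ be a smooth manifold of dimension less than $r$. Let $B:M\to\GL(q,\R)$ be a smooth map such that, for all $v\in M$ and $y\in\R^q$:
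$$\langle B(v)y,y\rangle=0\quad\Longleftrightarrow\quad y\in U_1.$$
Then there is $Y\in\GL(q,\R)$ such that, for every $v\in M$, all leading principal minors of ${}^tYB(v)Y$ are nonzero.
\end{lemmaA}

\begin{proof}
Fix $1\leq m<q$. Call an $m$-dimensional subspace $F$ \emph{bad} if, for some $v\in M$, the bilinear form $(y,y')\mapsto\langle B(v)y,y'\rangle$ is degenerate on $F$. This means that some nonzero $y\in F$ satisfies $F\subset(B(v)y)^\perp$. In particular $\langle B(v)y,y\rangle=0$, so $y\in U_1$.

The bad subspaces therefore form the image, in the Grassmannian $\mathrm{Gr}(m,q)$, of:
$$\mathcal{Z}=\big\{(v,[y],F)\in M\times\mathrm{P}(U_1)\times\mathrm{Gr}(m,q)\;\big|\;y\in F\subset(B(v)y)^\perp\big\}.$$
For every $(v,[y])\in M\times\mathrm{P}(U_1)$, the vector $B(v)y$ is nonzero and orthogonal to $y$. So $\mathcal{Z}$ is a smooth bundle over $M\times\mathrm{P}(U_1)$ with fiber $\mathrm{Gr}(m-1,q-2)$. Its dimension is:
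$$\dim M+(q-r-1)+(m-1)(q-m-1)=m(q-m)+\dim M-r.$$
This is less than $m(q-m)=\dim\mathrm{Gr}(m,q)$. Hence the bad subspaces form a set of measure zero.

The full flag variety fibers over each Grassmannian, so almost every full flag contains no bad subspace. Choose such a flag, and let $Y$ be a matrix whose first $m$ columns span its $m$-dimensional subspace for every $m$. For $m<q$, the leading principal minor of order $m$ of ${}^tYB(v)Y$ is the determinant of the bilinear form above on that subspace, so it is nonzero. For $m=q$, it is nonzero because $B(v)$ is invertible.
\end{proof}

\end{document}
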